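# An elementary proof of the Smith inequality for Seiberg–Witten Floer spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lidman and Manolescu proved that the total mod $p$ Betti number of the Seiberg–Witten Floer spectrum cannot decrease on passing to a regular $p^n$-sheeted cover of rational homology spheres. Their proof rests on equivariant Conley index theory and on Smith theory for general compact spaces. We give a short proof that needs neither. Two explicit integrals express the homology of the spectrum as that of a pair of open subsets of a vector space, and for open sets the inequality is a count with simplicial chains.

## 1. Introduction

Fix a prime $p$. All homology has coefficients in $\mathbb F=\mathbb Z/p$. For a rational homology 3-sphere $Y$ with a $\mathrm{Spin}^c$ structure $\mathfrak s$, let $\mathrm{SWF}(Y,\mathfrak s)$ be Manolescu's Seiberg–Witten Floer spectrum [M].

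**Theorem** (Lidman–Manolescu [LM1, Theorem 1.1]). *Let $\widetilde Y$ be a rational homology sphere, $Y$ an orientable 3-manifold, and $\pi:\widetilde Y\to Y$ a regular $p^n$-sheeted covering. For every $\mathrm{Spin}^c$ structure $\mathfrak s$ on $Y$,*
$$\sum_i\dim\widetilde H_i(\mathrm{SWF}(Y,\mathfrak s))\ \le\ \sum_i\dim\widetilde H_i(\mathrm{SWF}(\widetilde Y,\pi^*\mathfrak s)).$$

### Previous work

The spectrum is a desuspension of the Conley index $N/L$ of a finite-dimensional flow. Lidman and Manolescu observe that the flow for $Y$ is the part of the flow for $\widetilde Y$ fixed by the deck group. They then invoke two outside theorems.

1. **The existence of invariant index pairs**, due to Floer [Fl] and Pruszko [P]. This extends Conley's existence theorem [C] and makes the deck group act on $N/L$.
2. **The Smith–Floyd inequality for compact spaces** [S, F, B]. The sets $N$ and $L$ in an index pair are only required to be compact, so the elementary simplicial form of the inequality does not apply to them directly. One needs either its Čech form [B, Chapter III] and a comparison with ordinary homology, or an equivariant finite cell model of the index.

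This is the simplest proof I know of. The later treatments of group actions by Baraglia–Hekmati [BH] and Roso [R] also use the equivariant Conley index. The Smith inequalities in Lagrangian Floer theory of Seidel–Smith [SS], Large [L] and Bao–Lawson–Mak [BLM] have different hypotheses and require substantial analysis.

### What is new

We prove the full theorem without either outside theorem. The new step is to replace the Conley index by an explicit pair of **open** sets, defined from the flow and the norm (Lemma 1). This deals with both inputs at once.

- The sets are given by a formula, so they inherit the symmetry, and their fixed sets are given by the same formula. No existence theorem for index pairs is used, equivariant or not.
- The sets are open, so their homology is computed by the simplices that fit inside them. Only the chain-level core of Smith's argument is then needed, and we give it in full (Lemma 2). No Čech theory or equivariant triangulation theorem is used.

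Beyond the definition of $\mathrm{SWF}$, the proof uses only basic facts about homology from [H]. The simplification lies in removing the two theorems above, together with their proofs, at the cost of two short lemmas.

### Credit and scope

The comparison of the two flows in §4 is that of [LM1]. Cutting out an isolating block with two Lyapunov functions goes back to Wilson and Yorke [WY]. Exponentially weighted integrals along orbits are a standard device of Conley [C]; see also Artigue [A] for closely related Lyapunov functions. The exact sequences in §3 and the count are due to Smith and Floyd [S, F].

The consequences drawn in [LM1] for monopole and Heegaard Floer homology use the isomorphisms between the Floer theories. Those isomorphisms are neither used nor simplified here.

## 2. The Conley index as a pair of open sets

Let $\varphi$ be a continuous flow on a finite-dimensional real normed space $V$. Let $A=\{\|x\|\le r\}$ with $r>0$, and let $S$ be the union of the complete orbits contained in $A$. Assume that $A$ is *isolating*, meaning that $S\cap\partial A=\emptyset$.

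Recall from [C] that compact sets $L\subset N$ form an *index pair* for $S$ if:

- **(a)** $S$ is the largest invariant subset of $N\setminus L$, and lies in the interior of $N\setminus L$;
- **(b)** if $x\in N$ and $\varphi_tx\notin N$ for some $t>0$, then $\varphi_\tau x\in L$ for some $\tau\in[0,t)$;
- **(c)** if $x\in L$, $t>0$ and $\varphi_{[0,t]}x\subset N$, then $\varphi_{[0,t]}x\subset L$.

The *Conley index* of $S$ is the pointed homotopy type of $N/L$, which is the same for all index pairs. As usual, $N/\emptyset$ means $N$ with a disjoint base point.

Put $\delta(x)=\min\{1,\max\{0,\|x\|-r\}\}$. This function vanishes exactly on $A$. Define
$$u(x)=\int_0^\infty e^{-t}\,\delta(\varphi_tx)\,dt,\qquad v(x)=\int_0^\infty e^{-t}\,\delta(\varphi_{-t}x)\,dt .$$
These functions are continuous and nonnegative, and their common zero set is $S$. Since $\partial A$ is compact and misses $S$, we can choose $\varepsilon>0$ with
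$$\max(u,v)>\varepsilon\quad\text{on }\partial A.\tag{1}$$
Set
$$P=\{x\in A: u(x)<\varepsilon,\ v(x)<\varepsilon\},\qquad Q=\{x\in P:u(x)>0\}.\tag{2}$$
By (1), both sets are open in $V$.

**Lemma 1.** *The reduced homology of the Conley index of $S$ is isomorphic to $H_*(P,Q)$.*

*Proof.* Changing variables in the integrals shows that $u$ and $v$ behave like the coordinates of a linear saddle:
$$u(\varphi_tx)=e^tu(x),\qquad v(\varphi_tx)=e^{-t}v(x)\qquad\text{whenever }\varphi_{[0,t]}x\subset A.\tag{3}$$
Consider the compact sets
$$N=\{x\in A:u(x)\le\varepsilon,\ v(x)\le\varepsilon\},\qquad L=\{x\in N:u(x)=\varepsilon\}.$$
We claim that
$$x\in N,\quad t\ge0,\quad e^tu(x)\le\varepsilon\quad\Longrightarrow\quad\varphi_{[0,t]}x\subset N.\tag{4}$$
If this orbit segment met $\partial A$, then (3) would give $u,v\le\varepsilon$ at the first meeting point, contrary to (1). So the segment stays in $A$, and then in $N$ by (3).

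It follows that $(N,L)$ is an index pair. Condition (a) holds because $S\subset P\subset N\setminus L\subset A$. In (b), statement (4) forces $e^tu(x)>\varepsilon$. Thus $e^\tau u(x)=\varepsilon$ for some $\tau\in[0,t)$, and $\varphi_\tau x\in L$ by (3) and (4). The hypothesis of (c) never holds, since it would give $u(\varphi_tx)=e^t\varepsilon>\varepsilon$.

The set $M=\{x\in N:u(x)>0\}$ is an open neighbourhood of $L$ in $N$. By (3) and (4), flowing each $x$ for time $\log(\varepsilon/u(x))$ deformation retracts $M$ onto $L$. Hence
$$\widetilde H_*(N/L)\cong H_*(N,L)\cong H_*(N,M)\cong H_*(N\setminus L,\,M\setminus L),$$
where the first isomorphism is [H, Proposition 2.22] and the last is excision.

Finally, for $x\in N\setminus L$ write $y=u(x)/\varepsilon\in[0,1)$, and put
$$h_\tau(x)=\varphi_{\tau(1-y)}x,\qquad 0\le\tau\le1.$$
Since $ye^{1-y}<1$, statements (3) and (4) show that $h_\tau$ maps each of the pairs $(N\setminus L,M\setminus L)$ and $(P,Q)$ into itself. Also $h_0$ is the identity, and $h_1$ maps the first pair into the second, because $v(h_1x)=e^{y-1}v(x)<\varepsilon$. So the inclusion $(P,Q)\subset(N\setminus L,M\setminus L)$ is a homotopy equivalence of pairs. ∎

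## 3. The count for open sets

Write $b(P,Q)=\sum_i\dim H_i(P,Q)$. A superscript $\sigma$ denotes the fixed set of $\sigma$.

**Lemma 2.** *Let $\sigma$ be a linear map of a finite-dimensional real vector space $V$ with $\sigma^p=1$. Let $Q\subset P$ be bounded, open, $\sigma$-invariant subsets of $V$. Then $b(P^\sigma,Q^\sigma)\le b(P,Q)$.*

*Proof.* Take an invariant convex polytope containing $P$, such as the convex hull of the images of a large cube under the powers of $\sigma$. Let $K_j$, $j\ge1$, be its $j$-th barycentric subdivision. The vertices of a simplex of $K_j$ are barycentres of faces of distinct dimensions. Order them by dimension. Then $\sigma$ permutes the ordered simplices, so each simplex is either fixed pointwise or lies in an orbit of size $p$. The fixed simplices triangulate the fixed set of the polytope.

Let $C_j$ be the chain complex spanned by the closed simplices of $K_j$ contained in $P$, modulo those contained in $Q$. Let $F_j\subset C_j$ be the subcomplex spanned by the fixed simplices. Let $F\subset C$ be the direct limits under the subdivision chain maps, which commute with $\sigma$.

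The mesh of $K_j$ tends to zero. So for large $j$, any given compact subset of $P$ is covered by simplices contained in $P$, and likewise for $Q$, $P^\sigma$ and $Q^\sigma$. Therefore (see [H, Proposition 3.33])
$$H_*(C)=H_*(P,Q),\qquad H_*(F)=H_*(P^\sigma,Q^\sigma).$$

Put $\alpha=\sigma-1$ and $\beta=\alpha^{p-1}$, acting on chains. Both vanish on fixed simplices. An orbit of size $p$ spans a copy of $\mathbb F[\sigma]/(\sigma^p-1)=\mathbb F[\alpha]/(\alpha^p)$, on which $\ker\alpha=\operatorname{im}\beta$ and $\ker\beta=\operatorname{im}\alpha$. So we have exact sequences of complexes, first for each $j$ and then in the limit:
$$0\to F\oplus\beta C\to C\xrightarrow{\ \alpha\ }\alpha C\to0,\qquad 0\to F\oplus\alpha C\to C\xrightarrow{\ \beta\ }\beta C\to0 .$$
Let $m_i=\max\{\dim H_i(\alpha C),\dim H_i(\beta C)\}$. The two long exact sequences give
$$\dim H_i(F)+m_i\ \le\ \dim H_i(C)+m_{i+1}.\tag{5}$$
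We may assume that $b(P,Q)$ is finite. Since $m_i=0$ for $i>\dim V$, downward induction in (5) shows that every $m_i$ is finite. Summing (5) over $i\ge0$ gives $b(P^\sigma,Q^\sigma)+m_0\le b(P,Q)$. ∎

## 4. Proof of the theorem

### The definition of the spectrum

We recall the definition from [M]; see also [LM2, Chapter 3]. Choose a metric on $Y$, a spinor bundle $\mathbb S$ for $\mathfrak s$ with Clifford multiplication $\rho$, and a $\mathrm{Spin}^c$ connection with flat determinant. Let $D$ be its Dirac operator. On
$$W=\ker d^*\oplus\Gamma(\mathbb S)\subset\Omega^1(Y;i\mathbb R)\oplus\Gamma(\mathbb S)$$
define
$$l(a,\psi)=(*da,\ D\psi),\qquad c(a,\psi)=\bigl(q(\psi)-d\xi,\ \rho(a)\psi+\xi\psi\bigr).$$
Here $q(\psi)=\rho^{-1}(\psi\psi^*)_0$, and $\xi:Y\to i\mathbb R$ is the unique solution of $d^*d\xi=d^*q(\psi)$ with mean zero.

Give $W$ the Sobolev $L^2_5$ norm. We normalize the measure in this norm to have total mass one, which only rescales the radius $R$ below.

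Let $W^\lambda$ be the finite-dimensional span of the eigenvectors of $l$ with eigenvalues in $(-\lambda,\lambda)$. The smoothed projection to $W^\lambda$ has the form $\chi_\lambda(l)$, where the function $\chi_\lambda$ vanishes outside $(-\lambda,\lambda)$ and does not depend on $Y$. Let $\eta$ be a smooth cutoff equal to $1$ on $[0,2R]$ and to $0$ on $[3R,\infty)$. Consider the flow on $W^\lambda$ given by
$$\dot x=-\eta(\|x\|)\,\bigl(l+\chi_\lambda(l)\,c\bigr)(x).\tag{6}$$

For every sufficiently large $R$, and every $\lambda$ sufficiently large compared with $R$, the closed ball of radius $2R$ is isolating [M, Proposition 3]. By definition, $\mathrm{SWF}(Y,\mathfrak s)$ is a formal desuspension of the resulting Conley index. Thus $\widetilde H_*(\mathrm{SWF}(Y,\mathfrak s))$ is the reduced homology of that index, up to a shift of degree. The circle action on the spectrum plays no role in this group.

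### The proof

A group of order $p^n$ has a subnormal series with quotients $\mathbb Z/p$, so $\pi$ is a composite of regular $p$-sheeted coverings. Each manifold in this tower is oriented by pullback from $Y$. Each is finitely covered by $\widetilde Y$, so it is a rational homology sphere by transfer. It therefore suffices to treat the case where the deck group is generated by an element $\sigma$ of order $p$.

Pull back the metric, spinor bundle and connection from $Y$ to $\widetilde Y$. Choose $R$, and then $\lambda$, large enough for both manifolds. Let $V$ be the space $W^\lambda$ for $\widetilde Y$.

Pullback by $\pi$ or by $\sigma$ preserves the normalized norms and mean values. It also commutes with the local operations $d$, $*$, $D$, $\rho$ and $q$. Hence it commutes with $l$, $\chi_\lambda(l)$ and $c$, and so with the flows (6). The $\sigma$-invariant sections on $\widetilde Y$ are exactly the pullbacks of sections on $Y$. Applying this to each eigenspace of $l$, we obtain:

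- $\sigma$ acts on $V$ as a linear isometry that commutes with the flow;
- $\pi^*$ identifies the space $W^\lambda$ for $Y$, with its norm and flow, with $V^\sigma$.

Now form $u,v,\varepsilon,P,Q$ on $V$ as in §2, with $r=2R$. The functions $u$ and $v$ depend only on the norm and the flow. So they are $\sigma$-invariant, and their restrictions to $V^\sigma$ are the corresponding functions for $Y$. Condition (1) on $V$ implies condition (1) on $V^\sigma$. Thus $P$ and $Q$ are invariant, and the pair (2) for $Y$ is $(P^\sigma,Q^\sigma)$. Lemmas 1 and 2 give
$$\sum_i\dim\widetilde H_i(\mathrm{SWF}(Y,\mathfrak s))=b(P^\sigma,Q^\sigma)\le b(P,Q)=\sum_i\dim\widetilde H_i(\mathrm{SWF}(\widetilde Y,\pi^*\mathfrak s)).\qquad\blacksquare$$
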